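# Geodesics in Tree Space and CAT(0) Cube Complexes in Almost-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that computing a geodesic in the Billera–Holmes–Vogtmann space of phylogenetic trees is equivalent, up to polylogarithmic factors, to computing a minimum cut in a directed graph of the same size. For two trees with $n$ leaves and integer edge lengths at most $U$, we find the exact geodesic with $O(\log nU)$ minimum cuts in graphs with $O(n\log^2 n)$ arcs. For polynomially bounded lengths this takes $n^{1+o(1)}$ time, whereas the Owen–Provan algorithm takes $O(n^4)$ time. The main step adapts Kumabe's staircases decomposition to represent all incompatible pairs of edges, of which there may be $\Theta(n^2)$, in near-linear size. We also compute $(1+\varepsilon)$-shortest paths in any finite CAT(0) cube complex, in time almost linear in its poset description and polylogarithmic in $1/\varepsilon$.

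## 1 Introduction

The *geodesic problem in tree space* is a basic problem in the geometry of phylogenetic trees. A *cluster* is a set $A\subseteq[n]=\{1,\dots,n\}$ with $2\le|A|\le n-1$. Two clusters are *incompatible* if they intersect and neither contains the other. A rooted tree with leaf set $[n]$ and lengths on its internal edges is identified with the vector $x$ in which $x_A$ is the length of the edge above $A$, or $0$ if there is no such edge. The *tree space* of Billera, Holmes and Vogtmann [7] consists of all nonnegative vectors with $x_Ax_B=0$ whenever $A$ and $B$ are incompatible. With paths measured by Euclidean length, this space is CAT(0), so any two trees are joined by a unique shortest path, the *geodesic*. We are given two trees and asked for this path and its length.

Owen and Provan [21] gave the first polynomial-time algorithm, with running time $O(n^4)$. A $\sqrt2$-approximation of the distance can be found in linear time [3]. The Owen–Provan algorithm solves vertex cover problems in the bipartite graph of incompatible pairs, and it can be viewed as a parametric flow computation (see [17]). Faster flow algorithms [15, 10] therefore help, but only down to the size of that graph, which can be quadratic. For example, the trees with clusters $\{1,\dots,i\}$ and $\{j,\dots,n\}$ have an incompatible pair for all $2\le j\le i\le n-1$. To our knowledge, it has been open whether the geodesic can be computed in subquadratic time, even approximately with a factor below $\sqrt2$.

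The problem extends to CAT(0) cube complexes. Every finite such complex is described by a *poset with inconsistent pairs* $P$ [4]. Its points are the vectors $z\in[0,1]^P$ such that $z_h>0$ implies $z_g=1$ when $g<h$, and $z_gz_h=0$ when $g,h$ are inconsistent. Geodesics can be computed exactly in dimension two [11], but in general their breakpoints are algebraic numbers of high degree [4]. Hayashi [16] gave an algorithm with error $\varepsilon$ that runs in time polynomial in $|P|$ and $\log(1/\varepsilon)$, by repeatedly applying the Owen–Provan algorithm to short pieces of a path.

We obtain almost-linear time in both settings. All our algorithms are deterministic, and logarithms are to base 2.

**Theorem 1.** *The geodesic between two trees with $n$ leaves and integer edge lengths at most $U$ can be computed exactly with $O(\log nU)$ minimum $s$–$t$ cuts in directed graphs with $O(n\log^2n)$ arcs and integer capacities $(nU)^{O(1)}$. The total time is $n^{1+o(1)}\log^{O(1)}(2U)$.*

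The output gives, for each edge, the time at which it vanishes or appears along the geodesic. The squared distance is given as a sum of $O(n)$ square roots of integers. The use of minimum cuts cannot be avoided.

**Theorem 2.** *A minimum $s$–$t$ cut in a directed graph with $m$ arcs and integer capacities at most $U$ can be found in $O(m\log mU)$ time plus one geodesic computation, on trees with $O(m\log mU)$ leaves and integer lengths at most $mU$. Moreover, deciding whether a bipartite graph with $m$ edges has a perfect matching reduces in linear time to computing the distance between two trees with $O(m)$ leaves and unit lengths.*

**Theorem 3.** *Let a CAT(0) cube complex be given by a poset with $N$ elements and a list of $m$ ordered or inconsistent pairs that generate its relations. Let $x,y$ be points whose coordinates are multiples of $1/U$, and let $0<\varepsilon\le 1$. A path from $x$ to $y$ of length at most $(1+\varepsilon)d(x,y)$ can be computed in $(N+m)^{1+o(1)}\log^{O(1)}(2U/\varepsilon)$ time.*

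Here the path is described by a starting and a finishing time for each coordinate.

The technique behind Theorem 1 comes from the *staircases decomposition* of Kumabe [19]. That work answers queries on an interval of a cube-free median graph by cutting the interval into staircases based on a tree, splitting the tree into heavy paths, and storing ranges of each heavy path in a segment tree. Two phylogenetic trees also define a cube-free median graph, the Buneman graph of their clusters, whose squares are the incompatible pairs. This graph may have $\Theta(n^2)$ vertices, so we cannot afford to build it. We decompose it implicitly, using heavy paths in both trees and storing only the steps of each staircase.

Several other ingredients are known. Pairs of heavy paths have been used to compare trees [12]. Compressing a dense bipartite graph by bicliques before a flow computation goes back to Feder and Motwani [14], and was combined with almost-linear flow algorithms in [9]. The bisection in Section 5 is the threshold method for isotonic regression [18, 24]. The program in Lemma 4 has the form of energy-minimal scheduling with precedence constraints [5], and in tree space it restates the length formula of [21]. Section 7 treats it as a convex dual network flow problem [2], by iterative refinement in the spirit of [1]. General convex flow problems are also solved in [10]; we give a direct reduction to linear costs.

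Geodesics are the inner loop of the standard iterative methods for means and medians of trees [6, 20]. Our results reduce the cost of each such iteration to almost linear.

### 1.1 Algorithm Overview

Along a geodesic, each edge found only in the first tree shrinks at constant speed until it vanishes. Each edge found only in the second tree appears at some time and then grows at constant speed. The only constraint is that an edge must vanish before an incompatible edge appears. The best times minimize a separable convex function under these order constraints.

Such a problem depends only on reachability in the graph of constraints. We may therefore replace the incompatibility graph by any network with the same reachability. For one heavy path from each tree, the incompatible pairs form a region bounded by three staircases. The number of steps is controlled by the number of leaves that the two paths have in common, and each leaf contributes to only $O(\log^2n)$ pairs of paths. This gives a sparse network, on which we find all the times simultaneously by bisection.

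## 2 Basic Tools for Tree Space, Cube Complexes and Flows

We first describe both kinds of spaces in one language. Take finitely many coordinates, each ranging over $[0,1]$ or $[0,\infty)$. A *literal* is an equation $z_h=\alpha$, where $\alpha$ is an endpoint of the range of $h$. A *clause* is a disjunction of two literals on distinct coordinates. A *clause complex* is the set $\mathcal K$ of points satisfying a list of clauses. A *path* is a polygonal curve in $\mathcal K$, and $d(x,y)$ is the infimum of the Euclidean lengths of paths from $x$ to $y$.

Tree space has the clauses "$z_A=0$ or $z_B=0$". The complex of a poset with inconsistent pairs has the clauses "$z_g=1$ or $z_h=0$" and "$z_g=0$ or $z_h=0$". The clauses of a generating list of pairs imply all the others. In both cases $\mathcal K$ is connected and $d$ is the usual metric.

Fix $x,y\in\mathcal K$. Let $M$ be the set of coordinates in which they differ, and put $w_h=|x_h-y_h|$. A clause is *active* if neither of its literals holds at both $x$ and $y$. In an active clause, one literal, on a coordinate $g$, holds only at $y$. The other, on a coordinate $h$, holds only at $x$. We then write $g\to h$.

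A *schedule* assigns times $0\le s_h<t_h\le1$ to each $h\in M$, with $t_g\le s_h$ whenever $g\to h$. Its *energy* is $\sum_{h\in M}w_h^2/(t_h-s_h)$. Its *curve* moves coordinate $h$ from $x_h$ to $y_h$ at constant speed during $[s_h,t_h]$, and keeps it fixed at other times.

**Lemma 4.** *The curve of a schedule is a path in $\mathcal K$ whose squared length is at most the energy. The infimum of the energy over all schedules is $d(x,y)^2$.*

*Proof.* An inactive clause has a literal that holds along the whole curve. For an active clause with $g\to h$, the literal on $h$ holds until time $s_h$, and the literal on $g$ holds from time $t_g\le s_h$. Hence the curve $z$ stays in $\mathcal K$. By Cauchy–Schwarz, its squared length is at most $\int_0^1\|z'\|^2$, which equals the energy.

Conversely, take a path $z$ of length $L$ from $x$ to $y$, parametrized on $[0,1]$ at constant speed. For $h\in M$, let $t_h$ be the first time at which $z_h=y_h$, and let $s_h$ be the last earlier time at which $z_h=x_h$. Suppose $g\to h$. The literal on $h$ fails on $(s_h,t_h]$, so $z_g=y_g$ there. By continuity this also holds at time $s_h$, and so $t_g\le s_h$. Thus we have a schedule. Cauchy–Schwarz gives $w_h^2/(t_h-s_h)\le\int_0^1(z_h')^2$, so its energy is at most $L^2$. ∎

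For two trees $x,y$, let $E$ be the set of clusters present only in $x$, let $F$ be the set present only in $y$, and let $S$ be the set present in both. These sets can be found in $O(n)$ time [13]. A *timing* assigns $\theta_A\in(0,1]$ to each $A\in E$ and $\theta_B\in[0,1)$ to each $B\in F$, with $\theta_A\le\theta_B$ whenever $A$ and $B$ are incompatible. Its *cost* is
$$\sum_{A\in E}\frac{x_A^2}{\theta_A}+\sum_{B\in F}\frac{y_B^2}{1-\theta_B}.$$

**Lemma 5.** *Suppose that $\theta$ is a timing of minimum cost. Then $d(x,y)^2$ equals this cost plus $\sum_{A\in S}(x_A-y_A)^2$. The geodesic moves $A\in E$ during $[0,\theta_A]$, moves $B\in F$ during $[\theta_B,1]$, and moves the clusters of $S$ during $[0,1]$.*

*Proof.* Clusters of one tree are compatible. So the active clauses are exactly the incompatible pairs $A\in E$, $B\in F$, and they give $A\to B$. In any schedule we may therefore set $s_A=0$ on $E\cup S$ and $t_B=1$ on $F\cup S$ without increasing the energy. Now apply Lemma 4. ∎

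We use the following two results on flows.

**Lemma 6** ([8], building on [10]). *Consider a directed graph with $m$ arcs and integer demands, capacities and costs of absolute value at most $U$. A minimum-cost flow, and hence a minimum $s$–$t$ cut, can be computed deterministically in $m^{1+o(1)}\log^{O(1)}(2U)$ time.*

Let $C$ be a set of nodes in a directed graph. A set $X\subseteq C$ is *upper in $C$* if no arc goes from $X$ to $C\setminus X$. In that case $C\setminus X$ is *lower in $C$*.

**Lemma 7** ([22]). *Given integer node weights, an upper set of minimum total weight can be found by one minimum $s$–$t$ cut. The cut instance has one additional arc per node, and its capacities are at most one more than the sum of the absolute weights.*

Finally, we recall the heavy-light decomposition [23]. In $E$, the *parent* of a cluster is the smallest cluster of $E$ that properly contains it, if there is one. A cluster is *heavy* if it has more than half as many elements as its parent. Each cluster has at most one heavy child, so joining heavy clusters to their parents partitions $E$ into *heavy chains*. The *top* of a chain is its largest cluster. The same definitions apply to $F$.

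The tops containing a fixed leaf are nested, and each is at least twice as large as the previous one. Hence a leaf lies in the tops of at most $\log n$ chains of $E$, and likewise for $F$.

## 3 Outline and Organization

An acyclic directed graph $D$ *represents* the two trees if the members of $E$ are sources of $D$, the members of $F$ are sinks, and $A\in E$ reaches $B\in F$ exactly when $A$ and $B$ are incompatible. The other nodes of $D$ are *auxiliary*.

In Section 4 we construct such a network with $O(n\log^2n)$ arcs. In Section 5 we compute an optimal timing from any representing network, which proves Theorem 1. Section 6 proves Theorem 2 using the structure of that timing. Section 7 proves Theorem 3, with one standard duality argument deferred to Appendix A.

## 4 The Staircases Decomposition of the Incompatible Pairs

### 4.1 The Case of Two Chains

Let $A_1\subsetneq\dots\subsetneq A_k$ be a heavy chain of $E$, and let $B_1\subsetneq\dots\subsetneq B_l$ be a heavy chain of $F$. We view the pairs $(A_i,B_j)$ as a grid with rows $i$ and columns $j$. A *rectangle* is the product of a range of rows and a range of columns.

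Put $Z=A_k\cap B_l$. For a leaf $a\in Z$, let $i(a)$ be the least $i$ with $a\in A_i$, and let $j(a)$ be the least $j$ with $a\in B_j$.

**Lemma 8.** *The incompatible pairs of the two chains form a union of at most $2|Z|$ rectangles. Given the pairs $(i(a),j(a))$ sorted by $i(a)$, and the sizes of the clusters, these rectangles can be found in $O(|Z|)$ time.*

*Proof.* Put $Z_i=A_i\cap B_l=\{a\in Z: i(a)\le i\}$. A row with $Z_i=\emptyset$ has no incompatible pair. For the other rows, define three staircases:

- $\alpha(i)$ is the minimum of $j(a)$ over $a\in Z_i$.
- $\beta(i)$ is the least $j$ with $B_j\not\subseteq Z_i$, or $l+1$ if there is none.
- $\gamma(i)$ is the maximum of $j(a)$ over $a\in Z_i$ if $|Z_i|=|A_i|$, and is $l+1$ otherwise.

Since the $B_j$ are nested subsets of $B_l$, we have
$$A_i\cap B_j\ne\emptyset\iff j\ge\alpha(i),\qquad B_j\not\subseteq A_i\iff j\ge\beta(i),\qquad A_i\not\subseteq B_j\iff j<\gamma(i).$$
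So the incompatible pairs in row $i$ are those with
$$\max\{\alpha(i),\beta(i)\}\le j<\gamma(i).$$

Call row $i$ a *step* if $i=i(a)$ for some $a\in Z$. There are at most $|Z|$ steps, and $Z_i$ is empty before the first one. If a later row $i$ is not a step, then $Z_i=Z_{i-1}$, so $\alpha$ and $\beta$ do not change. Also $|Z_i|\le|A_{i-1}|<|A_i|$, so $\gamma(i)=l+1$. Thus each step gives one rectangle, and the maximal run of non-steps following it gives one more. Empty rectangles are discarded.

To compute them, insert the leaves in order of $i(a)$. Maintaining their number and their minimum and maximum column gives $\alpha$ and $\gamma$. Call column $j$ *full* when it has received $|B_j|-|B_{j-1}|$ leaves, where $B_0=\emptyset$. Then $\beta(i)$ is the first column that is not full. This pointer only moves forward, and every column it passes contains a leaf of $Z$. Hence it moves at most $|Z|$ times. The column counters are kept in one global array indexed by $F$, and only the entries used are reset afterwards. ∎

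### 4.2 The Case of Two Trees

Arrange $E$ in an array in which every heavy chain is a contiguous range, in increasing order. Do the same for $F$.

**Lemma 9.** *The set of incompatible pairs in $E\times F$ is a union of at most $2n\log^2n$ rectangles, which can be found in $O(n\log^2n)$ time.*

*Proof.* For each leaf $a$, we list the chains of $E$ whose tops contain $a$, together with the index $i(a)$ on each. To do so, start at the smallest cluster of $E$ containing $a$ and repeatedly jump to the parent of the top of the current chain. Each jump lands on the smallest cluster of the new chain that contains $a$. The list has at most $\log n$ entries. We make the same list for $F$.

For each leaf and each pair of entries from its two lists, create a record consisting of the two chains and $(i(a),j(a))$. There are at most $n\log^2n$ records. Radix sort groups them by the pair of chains and orders each group by $i(a)$, in $O(n\log^2n)$ time.

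The group of a pair of chains is exactly its set $Z$. A pair with no records has disjoint tops, and hence no incompatible clusters. Applying Lemma 8 to every group proves the claim. ∎

### 4.3 From Rectangles to a Sparse Network

**Lemma 10.** *A representing network with $O(n\log n)$ nodes and $O(n\log^2n)$ arcs can be constructed in $O(n\log^2n)$ time.*

*Proof.* A *block* is a range of one of the two arrays whose length is a power of two. Create a node for every block, identifying blocks of length one with their clusters. Each longer block of $E$ receives an arc from each of its two halves. Each longer block of $F$ sends an arc to each of its two halves. This uses $O(n\log n)$ nodes and arcs.

Every range is the union of two possibly overlapping blocks. For each rectangle $I\times J$ of Lemma 9, add an arc from each of the two blocks covering $I$ to each of the two blocks covering $J$.

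The result is acyclic, with the members of $E$ as sources and those of $F$ as sinks. A path from $A\in E$ to $B\in F$ ascends through blocks containing $A$, takes one rectangle arc, and descends through blocks containing $B$. Such a path exists exactly when $(A,B)$ lies in a rectangle. ∎

## 5 Computing the Geodesic by Minimum Cuts

Let $D$ be a representing network. We assume $E\cup F\ne\emptyset$, since otherwise the geodesic is a segment. Define $p(A)=x_A^2$ for $A\in E$ and $q(B)=y_B^2$ for $B\in F$. All other values of $p$ and $q$ are zero. Extend $p$ and $q$ additively to sets of nodes, and let $W$ be the sum of all these values.

For a set $X$ of nodes and $\lambda\in[0,1]$, put
$$c_\lambda(X)=\lambda\,(p(X)+q(X))-p(X).$$
This is additive in $X$ and nondecreasing in $\lambda$. If $p(X)+q(X)>0$, we call $X$ *weighted* and define its *ratio*
$$r(X)=\frac{p(X)}{p(X)+q(X)}.$$
For weighted $X$, the sign of $c_\lambda(X)$ is that of $\lambda-r(X)$.

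### 5.1 Bisection of the Ratios

The algorithm maintains a partition of the nodes into *cells*, each labeled with an interval.

**Algorithm 1** (bisection).

1. Start with one cell containing all nodes, labeled $[0,1]$.
2. Repeat $\lfloor2\log W\rfloor+1$ times, for every cell $C$ with label $[\lambda_0,\lambda_1]$:
   1. Put $\lambda=(\lambda_0+\lambda_1)/2$.
   2. Find a set $X$ that is upper in $C$ and minimizes $c_\lambda(X)$.
   3. Replace $C$ by $C\setminus X$, labeled $[\lambda_0,\lambda]$, and $X$, labeled $[\lambda,\lambda_1]$. Discard empty cells.

**Lemma 11.** *After every round, each arc between different cells goes from a lower interval to a higher one. Moreover, each cell $C$ with label $[\lambda_0,\lambda_1]$ satisfies the following.*

*(i) $c_{\lambda_1}(Y)\ge0$ for every $Y$ upper in $C$.*

*(ii) $c_{\lambda_0}(Y)\le0$ for every $Y$ lower in $C$.*

*Proof.* The first claim holds because no arc goes from $X$ to $C\setminus X$. Initially, (i) and (ii) hold because $c_1=q$ and $c_0=-p$.

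Consider a split of $C$. Upper sets of $X$ are upper in $C$, so $X$ inherits (i). Lower sets of $C\setminus X$ are lower in $C$, so $C\setminus X$ inherits (ii).

If $Y$ is upper in $C\setminus X$, then $X\cup Y$ is upper in $C$, and the minimality of $X$ gives $c_\lambda(Y)\ge0$. If $Y$ is lower in $X$, then $X\setminus Y$ is upper in $C$, and minimality gives $c_\lambda(Y)\le0$. These are the two remaining conditions. ∎

For a final cell that is not weighted, define $r(C)$ to be the left end of its label.

**Lemma 12.** *The ratios of the final cells are nondecreasing along arcs. Each final cell $C$ satisfies $c_{r(C)}(C)=0$, and $c_{r(C)}(Y)\ge0$ for every $Y$ upper in $C$.*

*Proof.* Let $C$ have label $[\lambda_0,\lambda_1]$. Applying (i) and (ii) to $Y=C$ shows that $r(C)\in[\lambda_0,\lambda_1]$ if $C$ is weighted, and this holds by definition otherwise. This gives the first claim. The equality $c_{r(C)}(C)=0$ is immediate.

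Let $Y$ be upper in $C$. We may assume that $Y$ is weighted. By (i), we have $r(Y)\le\lambda_1$. Both $r(Y)$ and $r(C)$ are fractions with denominator at most $W$. If $r(Y)>r(C)$, their difference would be at least $W^{-2}$. This is impossible because $\lambda_1-\lambda_0<W^{-2}$. Thus $r(Y)\le r(C)$, as required. ∎

### 5.2 Optimality of the Resulting Timing

Give every node of a final cell $C$ the time
$$\theta_C=\frac{\sqrt{r(C)}}{\sqrt{r(C)}+\sqrt{1-r(C)}}.$$

**Lemma 13.** *These times form a timing of minimum cost. That cost is $\sum_C\big(\sqrt{p(C)}+\sqrt{q(C)}\big)^2$.*

*Proof.* The time $\theta_C$ increases with $r(C)$, so the times are nondecreasing along paths of $D$. A cell meeting $E$ has positive ratio, and a cell meeting $F$ has ratio less than one. Hence we have a timing. For a weighted cell,
$$\theta_C=\frac{\sqrt{p(C)}}{\sqrt{p(C)}+\sqrt{q(C)}},$$
and substitution gives the stated cost.

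Let $\theta'$ be any timing. Extend it to an auxiliary node $v$ by taking the maximum of $\theta'_A$ over the clusters $A\in E$ that reach $v$, or $0$ if there are none. Since $D$ represents the trees, the extension is nondecreasing along arcs. We compare the two costs in each cell $C$.

If $q(C)=0<p(C)$, then $\theta_C=1$ minimizes every term of the cost in $C$. The same holds for $\theta_C=0$ if $p(C)=0<q(C)$. Cells that are not weighted contribute nothing.

Now suppose that $p(C),q(C)>0$. The term of a node $v\in C$ is convex in its time, and its derivative at $\theta_C$ is
$$g(v)=\big(\sqrt{p(C)}+\sqrt{q(C)}\big)^2\left(\frac{q(v)}{q(C)}-\frac{p(v)}{p(C)}\right).$$
This is a positive multiple of $c_{r(C)}(\{v\})$, with a factor that does not depend on $v$. By Lemma 12, $g(C)=0$, and $g(Y)\ge0$ for every $Y$ upper in $C$. The sets $\{v\in C:\theta'_v>u\}$ are upper in $C$. Therefore
$$\sum_{v\in C}g(v)(\theta'_v-\theta_C)=\int_0^1 g(\{v\in C:\theta'_v>u\})\,du\ \ge\ 0.$$
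By convexity, the cost of $\theta'$ in $C$ is at least the cost of $\theta$ in $C$. ∎

### 5.3 Putting them Together

*Proof of Theorem 1.* Compute $E$, $F$ and $S$, build $D$ by Lemma 10, and run Algorithm 1. By Lemmas 5 and 13, the final cells determine the geodesic, and
$$d(x,y)^2=\sum_{A\in S}(x_A-y_A)^2+\sum_C\big(\sqrt{p(C)}+\sqrt{q(C)}\big)^2.$$

Since $W\le2nU^2$, there are $O(\log nU)$ rounds. In round $j$, delete the arcs between different cells. Give each node $v$ the integer weight $2^jc_\lambda(\{v\})$, where $\lambda$ is the midpoint for its cell. One application of Lemma 7 then treats all cells at once. The cut instance has $O(n\log^2n)$ arcs and capacities $O(W^3)$. Lemma 6 gives the running time. ∎

Arbitrary real lengths can be handled by rounding. Let $a$ be the largest length of a cluster in $E\cup F$, so that $a\le d(x,y)$. Round these lengths up to multiples of $\varepsilon a/(4\sqrt n)$. Each tree moves by at most $\varepsilon a/4$, so the path through the two rounded trees has length at most $(1+\varepsilon)d(x,y)$. The lengths in $S$ do not enter the cut instances. We therefore obtain this path in $n^{1+o(1)}\log^{O(1)}(2/\varepsilon)$ time, counting arithmetic on the input at unit cost.

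## 6 Reducing Minimum Cuts to Geodesics

Give each $A\in E$ the weight $x_A^2$ and each $B\in F$ the weight $y_B^2$. The cost of a timing is strictly convex, so the optimal timing $\theta$ is unique.

**Lemma 14.** *The set $\{A\in E:\theta_A\le\frac12\}\cup\{B\in F:\theta_B>\frac12\}$ is a minimum-weight vertex cover of the incompatibility graph.*

*Proof.* Direct the incompatibility graph from $E$ to $F$. It is a representing network, and we consider the final cells of Algorithm 1 on it. The map $X\mapsto(E\setminus X)\cup(F\cap X)$ is a bijection from upper sets to vertex covers. The cover corresponding to $X$ has weight $p(E)+2c_{1/2}(X)$.

The set in the statement corresponds to the union $X^*$ of the cells with $r(C)>\frac12$. Let $X$ be any upper set. By Lemma 12, a cell with $r(C)\le\frac12$ satisfies
$$c_{1/2}(X\cap C)\ge c_{r(C)}(X\cap C)\ge0,$$
and a cell with $r(C)>\frac12$ satisfies
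$$c_{1/2}(C\setminus X)\le c_{r(C)}(C\setminus X)=-c_{r(C)}(X\cap C)\le0.$$
Summing over the cells gives $c_{1/2}(X)\ge c_{1/2}(X^*)$. ∎

*Proof of Theorem 2.* We first realize a bipartite graph $H$ with positive integer vertex weights by two trees. Using base 4, write the weight of each vertex $v$ as a sum of $k_v$ squares of integers, with $k_v$ logarithmic in the weight. Create one leaf for each edge of $H$, create $k_v+1$ private leaves for each vertex $v$, and add one further leaf.

For $i=1,\dots,k_v$, the $i$th cluster of $v$ consists of the leaves of the edges at $v$ and the first $i+1$ private leaves of $v$. Its squared length is the $i$th square in the sum. Clusters belonging to one side of $H$ are nested or disjoint, so each side defines a tree.

Because of the private leaves, a cluster of $u$ and a cluster of $v$ on opposite sides are incompatible exactly when $uv$ is an edge. The clusters of one vertex have the same neighbors, so a minimum cover contains all of them or none. By Lemma 14, the geodesic yields a minimum-weight vertex cover of $H$.

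Next we apply a standard transformation from cuts to covers. Take a capacitated directed graph, and delete the arcs entering $s$ or leaving $t$.

- The left side of $H$ consists of the arcs not entering $t$, weighted by their capacities. Let $K$ be their total weight.
- The right side consists of the nodes $v\ne s,t$, weighted by their outgoing capacity $\mathrm{out}(v)$.
- Each arc on the left is adjacent to its endpoints other than $s$.

For a set $Y$ of right vertices, the cheapest cover with right part $Y$ adds the left arcs that do not have both ends in $Y\cup\{s\}$. Its weight is the capacity of the cut with source side $Y\cup\{s\}$, plus the constant $K-\mathrm{out}(s)$. A minimum cover therefore gives a minimum cut. Vertices of weight zero can be put in the cover and deleted beforehand. All weights are at most $mU$, which gives the stated bounds.

Finally, let $H$ have $k$ vertices on each side, no isolated vertices, and unit weights. The two trees then have $O(m)$ leaves and unit lengths. By Lemma 13,
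$$d(x,y)^2=4k-\sum_C\big(\sqrt{p(C)}-\sqrt{q(C)}\big)^2.$$
Suppose that $H$ has a perfect matching. Each matched pair contributes $1/\theta_A+1/(1-\theta_B)\ge4$ to the cost, so $d(x,y)^2=4k$.

Otherwise, by König's theorem, $E$ is not a minimum cover. Hence $X^*\ne\emptyset$, and some cell has $p(C)>q(C)$. These are integers in $[0,k]$, so $d(x,y)^2\le4k-1/(4k)$. Thus $O(\log k)$ bits of the distance decide whether a perfect matching exists. ∎

## 7 The Case of General CAT(0) Cube Complexes

We now minimize the energy in Lemma 4 when both the starting and the finishing times may vary. The relation $\to$ has at most $m$ pairs. It is acyclic, because a schedule exists. Assume $x\ne y$, and from now on write $N=|M|$. Rescale the weights $w_h$ so that $\sum_hw_h^2=1$, and let $d$ be the correspondingly rescaled distance. Every schedule has energy at least 1, so $d^2\ge1$.

### 7.1 Restricting the Times to a Grid

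Put $\delta=\varepsilon/4$ and $R=N\lceil1/\delta\rceil$. Measure time in units of $1/R$. Let $\Pi$ be the polytope of vectors $\pi=(s_h,t_h)_{h\in M}$ satisfying
$$0\le s_h,\qquad s_h+1\le t_h\le R,\qquad t_g\le s_h\quad\text{for } g\to h.$$
The energy of $\pi$ is
$$\Phi(\pi)=\sum_h\varphi_h(t_h-s_h),\qquad \varphi_h(\tau)=w_h^2R/\tau.$$
Let $\pi^*$ minimize $\Phi$ over the integer points of $\Pi$. Let $\pi^0$ move the coordinates one at a time in a topological order, each for $R/N$ units. Then $\pi^0$ is an integer point of $\Pi$ and $\Phi(\pi^0)=N$.

**Lemma 15.** $\Phi(\pi^*)\le d^2/(1-\delta)$.

*Proof.* Take any schedule, and let $\tau_h$ be its durations in the new units. Form its convex combination with $\pi^0$, giving $\pi^0$ the weight $\delta$. The durations become $(1-\delta)\tau_h+\delta R/N\ge(1-\delta)\tau_h+1$.

Round all times down to integers. This preserves the order constraints and shortens each duration by less than 1. We obtain an integer point of $\Pi$ whose durations exceed $(1-\delta)\tau_h$. The claim follows from Lemma 4. ∎

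### 7.2 Halving the Error

Let $\pi$ be an integer point of $\Pi$ with durations $\tau_h$. Let $\psi_h$ be the piecewise-linear interpolant of $\varphi_h$ at the points $1$, $R$, $\tau_h$, and all points $\tau_h\pm2^i$ with $i\ge0$ that lie in $[1,R]$. This function has $O(\log R)$ pieces. It is convex and decreasing, and $\psi_h\ge\varphi_h$ on $[1,R]$. Put $\Psi=\sum_h\psi_h(t_h-s_h)$.

**Lemma 16.** $\Psi\big(\tfrac12(\pi+\pi^*)\big)\le\tfrac12\big(\Phi(\pi)+\Phi(\pi^*)\big)$.

*Proof.* Fix $h$, write $\tau=\tau_h$, and let $\sigma$ be the duration of $h$ in $\pi^*$. It suffices to show that
$$\psi_h\big(\tfrac12(\tau+\sigma)\big)\le\tfrac12\big(\varphi_h(\tau)+\varphi_h(\sigma)\big).$$
This is clear if $\sigma=\tau$. Otherwise, the largest power of two not exceeding the integer $|\sigma-\tau|$ gives an interpolation point $b$ between $\frac12(\tau+\sigma)$ and $\sigma$.

At both $\tau$ and $b$, the function $\psi_h$ equals $\varphi_h$. At these two points it therefore lies on or below the chord of $\varphi_h$ from $\tau$ to $\sigma$. By convexity, it also lies on or below this chord at $\frac12(\tau+\sigma)$, which is between $\tau$ and $b$. ∎

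Put $\eta=\delta/(4NR)$. Round the slopes of $\psi_h$ toward zero to multiples of $\eta$, keeping its value at $\tau_h$. The resulting function $\hat\psi_h$ is convex and nonincreasing, with slopes in $[-R,0]$. It differs from $\psi_h$ by at most $\eta R$. Hence $\hat\Psi=\sum_h\hat\psi_h(t_h-s_h)$ differs from $\Psi$ by at most $\delta/4$ on $\Pi$.

**Lemma 17.** *The minimum of $\hat\Psi$ over $\Pi$ is attained at an integer point. Such a point can be found by two minimum-cost flow computations with $O(m+N\log R)$ arcs and integer data of size $(N/\varepsilon)^{O(1)}$.*

This is linear programming duality for network flows. The proof is in Appendix A.

*Proof of Theorem 3.* Start from $\pi^0$, and repeatedly replace the current point $\pi$ by the point $\pi'$ of Lemma 17. Since $\frac12(\pi+\pi^*)\in\Pi$, Lemma 16 gives
$$\Phi(\pi')\le\Psi(\pi')\le\Psi\big(\tfrac12(\pi+\pi^*)\big)+\tfrac\delta2\le\tfrac12\big(\Phi(\pi)+\Phi(\pi^*)\big)+\tfrac\delta2.$$
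Initially $\Phi(\pi)-\Phi(\pi^*)\le N$. After $\lceil\log(N/\delta)\rceil$ iterations, this difference is at most $2\delta$. By Lemma 15, together with $d^2\ge1$ and $\delta\le\frac14$, we then have
$$\Phi(\pi)\le \frac{d^2}{1-\delta}+2\delta\le(1+\varepsilon)d^2.$$
By Lemma 4, the curve of $\pi$ is a path of the required length. Lemmas 6 and 17 give the running time. ∎

## References

1. D. Adil, R. Kyng, R. Peng, S. Sachdeva. Iterative refinement for $\ell_p$-norm regression. SODA 2019.
2. R. K. Ahuja, D. S. Hochbaum, J. B. Orlin. Solving the convex cost integer dual network flow problem. *Management Science* 49, 2003.
3. N. Amenta, M. Godwin, N. Postarnakevich, K. St. John. Approximating geodesic tree distance. *Information Processing Letters* 103, 2007.
4. F. Ardila, M. Owen, S. Sullivant. Geodesics in CAT(0) cubical complexes. *Advances in Applied Mathematics* 48, 2012.
5. G. Aupy, A. Benoit, F. Dufossé, Y. Robert. Reclaiming the energy of a schedule: models and algorithms. *Concurrency and Computation: Practice and Experience* 25, 2013.
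6. M. Bačák. Computing medians and means in Hadamard spaces. *SIAM Journal on Optimization* 24, 2014.
7. L. J. Billera, S. P. Holmes, K. Vogtmann. Geometry of the space of phylogenetic trees. *Advances in Applied Mathematics* 27, 2001.
8. J. van den Brand, L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva, A. Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. FOCS 2023.
9. S. Cabello, S.-W. Cheng, O. Cheong, C. Knauer. Geometric matching and bottleneck problems. SoCG 2024.
10. L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg, S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. FOCS 2022.
11. V. Chepoi, D. Maftuleac. Shortest path problem in rectangular complexes of global nonpositive curvature. *Computational Geometry* 46, 2013.
12. R. Cole, M. Farach-Colton, R. Hariharan, T. Przytycka, M. Thorup. An $O(n\log n)$ algorithm for the maximum agreement subtree problem for binary trees. *SIAM Journal on Computing* 30, 2000.
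13. W. H. E. Day. Optimal algorithms for comparing trees with labeled leaves. *Journal of Classification* 2, 1985.
14. T. Feder, R. Motwani. Clique partitions, graph compression and speeding-up algorithms. *Journal of Computer and System Sciences* 51, 1995.
15. G. Gallo, M. D. Grigoriadis, R. E. Tarjan. A fast parametric maximum flow algorithm and applications. *SIAM Journal on Computing* 18, 1989.
16. K. Hayashi. A polynomial time algorithm to compute geodesics in CAT(0) cubical complexes. ICALP 2018; arXiv:1710.09932.
17. H. Hirai. A nonpositive curvature property of modular semilattices. *Geometriae Dedicata* 214, 2021.
18. D. S. Hochbaum, M. Queyranne. Minimizing a convex cost closure set. *SIAM Journal on Discrete Mathematics* 16, 2003.
19. S. Kumabe. Interval query problem on cube-free median graphs. arXiv:2010.05652, 2020.
20. E. Miller, M. Owen, J. S. Provan. Polyhedral computational geometry for averaging metric phylogenetic trees. *Advances in Applied Mathematics* 68, 2015.
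21. M. Owen, J. S. Provan. A fast algorithm for computing geodesic distances in tree space. *IEEE/ACM Transactions on Computational Biology and Bioinformatics* 8, 2011.
22. J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. *Management Science* 22, 1976.
23. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences* 26, 1983.
24. Q. F. Stout. Isotonic regression via partitioning. *Algorithmica* 66, 2013.

## Appendix A: Proof of Lemma 17

Up to an additive constant, $\hat\psi_h(\tau)/\eta$ is a sum of $O(\log R)$ terms $\kappa\max\{0,b-\tau\}$. Here $b\in[1,R]$ and $\kappa\in[0,R/\eta]$ are integers. We take the sum of all these terms as the objective.

Create a node for each variable $s_h$ and $t_h$, and a node $o$ for time zero. Write $\pi(v)$ for the time of node $v$. We add two kinds of arcs.

- Each constraint of $\Pi$ has the form $\pi(v)-\pi(u)\ge b$. It gives an arc $(u,v)$ with profit $b$ and infinite capacity.
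- Each term $\kappa\max\{0,b-(t_h-s_h)\}$ gives an arc $(s_h,t_h)$ with profit $b$ and capacity $\kappa$.

For any feasible circulation $f$ and any $\pi\in\Pi$,
$$\sum_a b_af_a=\sum_{a=(u,v)}f_a\big(b_a+\pi(u)-\pi(v)\big)\le\sum_{\substack{a=(u,v)\\ \kappa_a<\infty}}\kappa_a\max\{0,\,b_a+\pi(u)-\pi(v)\}.\tag{1}$$
The right-hand side is the objective.

Since $\Pi$ is nonempty, no cycle of infinite-capacity arcs has positive profit. Some optimal circulation therefore decomposes into cycles that each use a finite-capacity arc. It carries at most the sum of the finite capacities on any arc. Imposing this bound, one minimum-cost flow computation finds a circulation $f$ of maximum profit.

The residual graph of $f$, taken with the original capacities, has no cycle of positive profit. Let $\pi(v)$ be the largest profit of a residual path ending at $v$, allowing the empty path. These values are integers. For each arc $a=(u,v)$, the quantity $b_a+\pi(u)-\pi(v)$ is at most zero if $f_a$ is below capacity, and at least zero if $f_a>0$. Thus, after subtracting $\pi(o)$ from all values, $\pi$ lies in $\Pi$ and attains equality in (1). It is the required minimizer.

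To compute these path profits, add to the residual graph a source with a zero-profit arc to every node. Send one unit to every node at maximum total profit, with all capacities equal to the number of nodes. If $f'$ is such a flow and the source has value zero, its profit is
$$\sum_v\pi(v)+\sum_{a=(u,v)}f'_a\big(b_a+\pi(u)-\pi(v)\big).$$
Every term of the second sum is nonpositive, and routing along a tree of maximum-profit paths makes that sum zero. Hence an optimal flow uses only arcs with $\pi(v)=\pi(u)+b_a$. Every node is reachable from the source through arcs that carry flow, so a graph search along these arcs recovers $\pi$. ∎
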